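\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{{\operatorname{reg}}}

\begin{document}

\title{Welschinger type invariants modulo two in positive genus
for real surfaces with hyperbolic real part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real algebraic surface having a real component of negative
Euler characteristic, we define a series of mod~$2$ multiplicities
of real curves. They depend only on the homotopy class of the real
part of the curve. Under a regularity assumption, the resulting
counts of $\delta$-nodal curves are independent of the real
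configuration of constraints, whatever the number of its imaginary
points, and obey a recursion on the genus. The last of these counts
always equals~$1$. As an application we obtain real curves of
prescribed genus, with all nodes real, through generic real
configurations on Del Pezzo and other surfaces.
\end{abstract}

\section{Introduction}

Welschinger's signed count~\cite{W} gives lower bounds for the number
of real rational curves through a real configuration of points. In
positive genus much less is known. Itenberg, Kharlamov, and
Shustin~\cite{IKS} computed tropical Welschinger invariants of toric
Del Pezzo surfaces in every genus, and raised the problem of lifting
them to invariant counts of algebraic curves. They also pointed out
the obstacle: as the points move, two real curves with the same
topology can disappear together (\cite[Section 6.2]{IKS}, see
also~\cite{IKS1}). Invariance is known to survive when the points are
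suitably spread over $g+1$ real components of the surface~\cite{Sh},
and near the tropical limit when the imaginary points lie on the toric
boundary~\cite{SS}.

This obstacle leaves room for topological multiplicities with values
in $\Z/2$. The constant multiplicity is one of them, but it only
recovers the parity of the complex count, which is often even. The
purpose of this paper is to construct multiplicities whose sum is
always odd. We do so for every real projective surface whose real part
has a component $F$ with $\chi(F)<0$. The real part may be connected,
and all the fixed points may be imaginary.

We define functions $m_0=1,m_1,m_2,\dots$ of the homotopy class of a
system of loops in $F$. The sum of $m_k$ over the real curves with
$\delta$ nodes turns out to be the parity of the number of complex
curves with $\delta-k$ nodes (Theorems~\ref{t1} and~\ref{t2}). For
$k=\delta$ this number is~$1$. Thus, a real solution exists, and it
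can be chosen with all its nodes being crossings of real branches. For
the plane blown up at two or three real points, our invariants lift
the tropical invariants of~\cite{IKS} modulo~$2$
(Corollary~\ref{toric}). Passing to a limit, we get an existence
theorem which needs no genericity (Theorem~\ref{t3}).

The multiplicities are built from the operator that smooths one
crossing in all possible ways. It is an unoriented mod~$2$ form of the
sum of Goldman's bracket~\cite{Go} and Turaev's cobracket~\cite{Tu}.
We show that it is the boundary operator for the stratification of a
real linear system by the genus, and then follow the classical
homological proof of the Borsuk--Ulam theorem. The principle that
negative curvature forces deep multi-singularities is due to
Gromov~\cite{Gr} (see also~\cite{AK}), who used simplicial volume. The
idea of matching the number of crossings of geodesics with the number
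of parameters of a family comes from min-max theory~\cite{MSS}.

Section~2 fixes the terminology. The multiplicities are defined in
Section~3, where we also state the results and derive corollaries.
Section~4 establishes two invariance properties, and Section~5
completes the proofs. Section~6 contains some remarks.

We should say what is not achieved. Our theorems do not apply to
$\PP^2$ itself, and they do not decide whether any $3d-1+g$ generic
real points lie on a real irreducible plane curve of degree $d$ and
genus $g$. On a fixed Del Pezzo surface, the number of nodes that we
reach grows linearly with the degree. We reach all genera only for
linear systems such as the primitive one on a K3 surface of Picard
number one.

\section{Preliminaries}

Throughout the paper, $\Sigma$ is a smooth real projective surface,
$F$ is a connected component of $\R\Sigma$ with $\chi(F)<0$, and $D$
is a real divisor on $\Sigma$. We put $L={\cal O}_\Sigma(D)$. All
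chains and homology groups have coefficients in $\Z/2$.

\subsection{Regular linear systems}\label{regular}

For a reduced curve $C\subset\Sigma$, denote by $\delta(C)$ the sum of
the $\delta$-invariants of its singular points. The curve is
{\it $j$-nodal} if it has $j$ nodes and no other singularities. A real
node is a {\it crossing} if its two branches are real, and is
{\it solitary} otherwise.

Let $B=\PP(V)$, $V\subset H^0(\Sigma,L)$, be a linear system. Denote by
$B_j$ the set of reduced curves $C\in B$ with $\delta(C)=j$, and by
$B_j^\reg\subset B_j$ the set of $j$-nodal curves whose nodes impose
independent conditions on $V$. The latter set is empty or smooth of
codimension $j$. Its tangent space at $C$ is given by the sections
vanishing at the nodes of $C$. Let $N_j(B)$ be the degree of the
closure of $B_j^\reg$, and put
$$X_j(B)=B\setminus(B_0\cup\dots\cup B_{j-1}\cup B_j^\reg).$$
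For $0\le\delta\le\dim B$, we say that $B$ is {\it $\delta$-regular} if
$X_j(B)$ has codimension greater than $j$ for each $j\le\delta$. In
particular, $N_0(B)=1$. We say that $B$ is {\it regular} if it is
$\delta$-regular for $\delta=\dim B$. Then $X_\delta(B)$ is empty, so
all members of $B$ are reduced, and $B_\delta$ is a finite set of
$\delta$-nodal curves. We write $N(D,j)$ for the Severi degree
$N_j(|D|)$.

Recall that $L$ is {\it $\delta$-very ample} if every subscheme of
length $\delta+1$ imposes independent conditions on $H^0(\Sigma,L)$.
For instance, a sum of $\delta$ very ample divisors is $\delta$-very
ample. If $L$ is $\delta$-very ample, then $|D|$ is $\delta$-regular:
the required codimension estimates are
\cite[Proposition 2.1]{KST} and its proof, applied to each
$j\le\delta$.

\begin{lemma}\label{generic}
Assume that $|D|$ is $\delta$-regular. Then a generic linear subsystem
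of dimension $\delta$ is regular. So is the subsystem of curves through
$n=\dim|D|-\delta$ generic points. In both cases, the subsystem $B$
satisfies $N_j(B)=N(D,j)$ for $j\le\delta$.
\end{lemma}

\begin{proof}
The first case follows from Bertini's theorem. In the second case, each
generic point lowers the dimension of any given constructible subset of
$|D|$. Hence $\dim B=\delta$, and $B\cap X_j(|D|)$ has dimension less
than $\delta-j$.

Consider the variety of tuples $(C,p_1,\dots,p_n)$ with
$C\in|D|_j^\reg$ and $p_i\in C$, and its projection to $\Sigma^n$. The
tuples in which some $p_i$ is a node form a subset of positive
codimension, so they meet a generic fiber in dimension less than
$\delta-j$. The remaining tuples form a smooth variety, on which the
projection is submersive along a generic fiber. Submersivity means that
the sections vanishing at the nodes of $C$ take arbitrary values at
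$p_1,\dots,p_n$. Thus, $B$ is transversal to $|D|_j^\reg$ at $C$, and
$C\in B_j^\reg$. Both assertions follow.
\end{proof}

A {\it real configuration} is a finite conjugation-invariant subset of
$\Sigma$. The word `generic' always refers to a non-empty Zariski open
subset of $\Sigma^n$. In particular, generic real configurations are
dense among those with any given number of real points.

\subsection{Loop systems and their colorings}\label{loops}

A {\it loop system} is a piecewise smooth map $\gamma$ of a closed
$1$-manifold, possibly empty, to $F$. Its {\it class} is the multi-set
of the free homotopy classes of its non-contractible loops, taken
without orientation. A {\it diagram} is a loop system which is an
immersion with only transversal double points, called crossings.

Let $P\to F$ be the double covering formed by the rays in the real part
of $L$. A {\it coloring} of $\gamma$ is a section $c$ of $P$ over the
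complement of the image of $\gamma$ with the following property: the
parallel transport along a path from $x$ to $y$ takes $c(x)$ to $c(y)$
if and only if the intersection number of the path with $\gamma$ is
even. A coloring is determined by its value at one point. So, a loop
system which has a coloring $c$ has exactly two, $c$ and $-c$.

Colorings are carried along by homotopies. Indeed, a homotopy from
$\gamma$ to $\gamma'$ sweeps a $2$-chain $b$ with
$\partial b=\gamma+\gamma'$. At a point $x$ outside both systems this
chain has a degree $\deg_xb\in\Z/2$, and the rule
$c'(x)=(-1)^{\deg_xb}c(x)$ defines a coloring of $\gamma'$.

Fix a hyperbolic metric on $F$, a point $x_0\in F$ which lies on no
closed geodesic, and a point $e_0\in P$ over $x_0$. Given a colored
loop system $(\gamma,c)$, move each non-contractible loop by a homotopy
to the closed geodesic in its class. Contract the other loops to points
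and erase them. Let $c'$ be the resulting coloring, and put
$$\eps(\gamma,c)=\begin{cases}0,&\text{if } c'(x_0)=e_0,\\
1,&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{sign}
The residue $\eps(\gamma,c)\in\Z/2$ does not depend on the chosen
homotopies. It is preserved by homotopies of colored loop systems, and
$\eps(\gamma,-c)=\eps(\gamma,c)+1$.
\end{lemma}

\begin{proof}
The geodesic in a non-trivial free homotopy class of oriented loops is
unique up to a shift of the parameter. Thus, the chains swept by two
homotopies of one loop differ by the image of a torus, or of a sphere
if the loop is contractible. The surface $F$ is aspherical, and every
abelian subgroup of $\pi_1(F)$ is trivial or infinite cyclic. So, any
map of a torus or a sphere to $F$ factors up to homotopy through a
circle, and has degree $0$. This proves the first assertion, and the
other two follow.
\end{proof}

This is the only place where the inequality $\chi(F)<0$ is used. The
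pair formed by the class of $\gamma$ and the residue $\eps(\gamma,c)$
is called the {\it colored class} of $(\gamma,c)$, and is denoted by
$[\gamma,c]$.

Let $f$ be a real section of $L$ defining a reduced curve $C$. The real
circles of the normalization of $C$ which are mapped to $F$ form a loop
system $\gamma_C$. The sign of $f$ determines a coloring of $\gamma_C$,
and we denote the colored class by $[f]$. If $C$ is nodal, then
$\gamma_C$ is a diagram, whose crossings are those of $C$ lying in $F$.

\section{Invariants modulo two}

\subsection{Multiplicities}\label{mult}

A crossing $\nu$ of a diagram $\gamma$ can be smoothed in two ways.
Denote the resulting diagrams, in any order, by $\gamma_\nu^+$ and
$\gamma_\nu^-$. A coloring $c$ of $\gamma$ determines colorings of both,
which agree with $c$ outside a small disc around $\nu$ and are denoted
by the same letter. In the $\Z/2$-vector space spanned by the colored
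classes, put
$$\Theta(\gamma,c)=\sum_\nu
\bigl([\gamma_\nu^+,c]+[\gamma_\nu^-,c]\bigr),$$
where $\nu$ runs over the crossings of $\gamma$.

\begin{proposition}\label{theta}
The element $\Theta(\gamma,c)$ depends only on $[\gamma,c]$. The linear
operator $\Theta$ so defined satisfies $\Theta^2=0$.
\end{proposition}

The proof is given in Section~\ref{moves}. Extend $\Z/2$-valued
functions of colored classes by linearity, and define the
{\it multiplicities} $m_k$ by $m_0=1$ and
$m_k=(\eps\cdot m_{k-1})\circ\Theta$. Explicitly,
\begin{equation}\label{def}
m_k[\gamma,c]=\sum_{\nu}\sum_{\pm}
\eps(\gamma_\nu^\pm,c)\;m_{k-1}[\gamma_\nu^\pm,c].
\end{equation}

\begin{lemma}\label{properties}
\begin{enumerate}
\item[(i)] One has $m_k\circ\Theta=0$ for all $k\ge0$.
\item[(ii)] The value $m_k[\gamma,c]$ depends only on the class of
$\gamma$.
\item[(iii)] This value is $0$ if the class of $\gamma$ contains a
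diagram with fewer than $k$ crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, assertion (i) holds because $\Theta(\gamma,c)$ has an even
number of terms. For $k>0$ it follows from $\Theta^2=0$. Assume (ii)
for $m_{k-1}$. Then replacing $c$ by $-c$ changes the right-hand side
of~(\ref{def}) by $m_{k-1}(\Theta(\gamma,c))=0$, which gives (ii) for
$m_k$. Assertion (iii) follows from~(\ref{def}) by induction on $k$.
\end{proof}

For a reduced real curve $C\in|D|$, we write $m_k(C)$ for the value of
$m_k$ on the class of $\gamma_C$. A $\delta$-nodal real curve $C$ is
called {\it taut} if all its nodes are crossings lying in $F$, and no
diagram in the class of $\gamma_C$ has fewer than $\delta$ crossings.
By Lemma~\ref{properties}(iii), a $\delta$-nodal curve with
$m_\delta(C)=1$ is taut.

\subsection{Recursive formula}

\begin{theorem}\label{t1}
Let $B\subset|D|$ be a regular real linear system of dimension
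$\delta$. Then, for any $0\le k\le\delta$, one has
$$\sum_{C\in\R B_\delta}m_k(C)\equiv N_{\delta-k}(B)\pmod 2 .$$
In particular, $B$ contains a taut real $\delta$-nodal curve.
\end{theorem}

Assume that $|D|$ is $\delta$-regular, and let $\boldsymbol p$ be a
generic real configuration of $\dim|D|-\delta$ points. Put
$$M_k(D,\delta,\boldsymbol p)=\sum_C m_k(C)\in\Z/2,$$
where $C$ runs over the real $\delta$-nodal curves in $|D|$ which
contain $\boldsymbol p$. Theorem~\ref{t1} and Lemma~\ref{generic} give
the following statement.

\begin{theorem}\label{t2}
Let $|D|$ be $\delta$-regular, for example, let $L$ be $\delta$-very
ample. Then $M_k(D,\delta)=M_k(D,\delta,\boldsymbol p)$ depends neither
on $\boldsymbol p$, nor on the number of its real points, nor on the
choices made in Section~\ref{loops}. For $1\le k\le\delta$ one has
$$M_k(D,\delta)=M_{k-1}(D,\delta-1),$$
and the initial values are $M_0(D,j)=N(D,j)\bmod2$. In particular,
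$M_\delta(D,\delta)=1$, and every generic real configuration of
$\dim|D|-\delta$ points lies on a taut real $\delta$-nodal curve in
$|D|$.
\end{theorem}

The existence statement extends to linear systems which are not
regular. Let $x\in F$ be a singular point of a real curve $C$, isolated
among the singular points lying in $F$. An even number $2b_x(C)$ of
arcs of $\R C$ issue from $x$. If $C$ is reduced, then $b_x(C)$ is the
number of its real branches at $x$.

\begin{theorem}\label{t3}
Let $B$ be any real linear system of dimension $\delta$ on $\Sigma$
such that each real member of $B$ has finitely many singular points
in $F$. Then $B$ contains a real curve $C$ with
$$\sum_{x\in F\cap\operatorname{Sing}C}\binom{b_x(C)}2\ \ge\ \delta .$$
\end{theorem}

Theorems~\ref{t1} and~\ref{t3} are proved in Section~\ref{proofs}.

\subsection{Irreducible curves}

Denote by $p_a(D)$ the arithmetic genus of $D$, and by $\PP^2_r$ the
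plane blown up at $r$ generic real points. Since
$\chi(\R\PP^2_r)=1-r$, our results apply to the toric Del Pezzo
surfaces $\PP^2_2$ and $\PP^2_3$. For an ample divisor on one of them,
let $\Delta$ be its lattice polygon and $\sigma$ the left vertical side
of $\Delta$. We write $W^{\operatorname{trop}}(D,g)$ for the
irreducible tropical Welschinger invariant of genus $g$, denoted by
$W^{\operatorname{irr}}(\Delta,(0),(|\sigma|),g)$ in~\cite{IKS}.

\begin{corollary}\label{toric}
Let $D$ be an ample divisor on $\PP^2_2$ or $\PP^2_3$, and let $\ell$
be the least lattice length of a side of its polygon. Let
$g=p_a(D)-\delta$ with $0\le\delta\le\ell$. Then
$$M_k(D,\delta)\equiv W^{\operatorname{trop}}(D,g+k)\pmod2,
\qquad 0\le k\le\delta .$$
Every generic real configuration of $-K_\Sigma\cdot D+g-1$ points lies
on a real irreducible curve of genus $g$ in $|D|$ whose singular points
are all crossings.
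\end{corollary}

\begin{proof}
A line bundle on a smooth projective toric surface is $\ell$-very ample
if its degree on each toric divisor is at least $\ell$, see~\cite{DR}.
Thus, Theorem~\ref{t2} applies.

Let us check that a reducible nodal curve in $|D|$ has more than $\ell$
nodes. Choose a component $A$ with $D\cdot A\le D^2/2$, and put
$a=-K_\Sigma\cdot A$. The effective cone of $\Sigma$ is generated by
the toric $(-1)$-curves. Hence $D+\ell K_\Sigma$ is nef, and
$D\cdot A\ge\ell a$. The Hodge index theorem gives
$A^2\le a^2/K_\Sigma^2\le a^2/6$ and
$A^2\le(D\cdot A)^2/D^2\le D\cdot A/2$. So, $A^2=-1$ if $a=1$ (by
adjunction), and $A^2\le0$ if $a=2$. Therefore, $A\cdot(D-A)$ is at
least $\ell+1$, $2\ell$, or $3\ell/2$, according as $a=1$, $a=2$, or
$a\ge3$.

Thus, for $j\le\ell$ the number $N(D,j)$ counts irreducible curves. By
Mikhalkin's correspondence theorem~\cite{Mi}, it is the sum, over the
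tropical curves of genus $p_a(D)-j$ through generic points, of the
products of the normalized areas of the dual triangles. By Pick's
formula, such a product is odd exactly when all the edges have odd
weight, that is, when the tropical Welschinger multiplicity is $\pm1$
and not $0$. Hence
$N(D,j)\equiv W^{\operatorname{trop}}(D,p_a(D)-j)$ modulo $2$.
\end{proof}

\begin{corollary}\label{multiple}
Let $H$ be a real very ample divisor on $\Sigma$, and
$0\le\delta\le d-2$. Then every generic real configuration of
$\dim|dH|-\delta$ points lies on a taut real irreducible
$\delta$-nodal curve in $|dH|$.
\end{corollary}

\begin{proof}
The divisor $dH$ is $\delta$-very ample. Let $A$ be a component of a
reducible curve in $|dH|$, and $a=A\cdot H$. Then $1\le a\le dH^2-1$,
and the Hodge index theorem gives
$A\cdot(dH-A)\ge a(d-a/H^2)\ge d-1>\delta$.
\end{proof}

\begin{corollary}\label{primitive}
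Assume that all members of $|D|$ are reduced and irreducible, as
happens when $D$ generates the Picard group.
\begin{enumerate}
\item[(i)] For every $0\le\delta\le\dim|D|$, every real configuration
of $\dim|D|-\delta$ points lies on a real curve in $|D|$ of geometric
genus at most $p_a(D)-\delta$.
\item[(ii)] Let $\Sigma$ be a K3 surface, and $0\le g\le p_a(D)$. Then
every generic real configuration of $g$ points lies on a real curve of
genus $g$ in $|D|$ whose singularities are all ordinary multiple points
which lie in $F$ and have only real branches.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t3} to a real subsystem of dimension $\delta$
consisting of curves through the points. A singular point with $b$ real
branches has $\delta$-invariant at least $\binom b2$, with equality
only if it is an ordinary $b$-fold point. This proves (i). On a K3
surface one has $\dim|D|=p_a(D)$, and curves of geometric genus $g'$
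move in families of dimension at most $g'$ (see~\cite{Ch}). So, a curve
through $g$ generic points has genus at least $g$, and all the above
inequalities are equalities.
\end{proof}

On a general primitively polarized K3 surface, the general member of
each family of curves of given genus in $|D|$ is nodal
\cite[Corollary 1.2]{Ch}, so the multiple points in (ii) are then
crossings. For $g=0$, lower bounds for the number of real curves, with
no control of the nodes, were obtained in~\cite{KR}.

\section{Invariance of colored classes}

\subsection{Moves of diagrams}\label{moves}

\begin{proof}[Proof of Proposition~\ref{theta}]
We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that two colored diagrams coincide outside a disc,
and that their arcs inside the disc join the same pairs of boundary
points. Then they have the same colored class.
\end{itemize}
Indeed, the closed loops inside the disc can be contracted, and the
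arcs deformed to each other, within the disc. This does not affect the
coloring outside it.

Two diagrams of the same class are related by isotopies, by the three
Reidemeister moves for curves in a surface, and by adding or erasing a
small circle disjoint from the rest. By Lemma~\ref{sign}, such a
sequence carries a coloring of the first diagram to the coloring of the
second one with the same value of $\eps$. Thus, it is enough to check
that each move preserves $\Theta$. For isotopies this is clear. Any
other move takes place in a disc, and by $(*)$ it preserves the terms
coming from the crossings outside the disc.

Consider the crossings inside the disc. The two smoothings of a
self-crossing of an arc give the same pairing of the boundary points,
so their terms cancel by $(*)$. This settles the first move. The two
smoothings of a crossing of two different arcs give the two other
pairings of their four ends, and do not change the pairing of the
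remaining ends. By $(*)$, the sum of these two terms depends only on
the pair of arcs. The second and third moves preserve the parity of the
number of crossings of each pair of arcs, so they preserve $\Theta$.

Finally, compute $\Theta[\gamma_\nu^\pm,c]$ using the diagram
$\gamma_\nu^\pm$. Each way of smoothing two crossings of $\gamma$ then
appears twice in $\Theta^2[\gamma,c]$, and hence $\Theta^2=0$.
\end{proof}

\subsection{Equigeneric families}\label{equi}

Let $B=\PP(V)$ be a regular real linear system of dimension $\delta$.
Denote by $S$ the sphere of rays in the real part of $V$, by
$\tau$ the antipodal involution, and by $\pi:S\to\R B$ the projection.
Put $S_j=\pi^{-1}(\R B_j)$ and $S_j^\reg=\pi^{-1}(\R B_j^\reg)$. The
colored class $[f]$ is defined for each $f\in S$. The function
$\delta(C)$ is upper semicontinuous, so
$B_{\ge j}=\bigcup_{i\ge j}B_i$ is Zariski closed. Regularity gives
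\begin{equation}\label{dims}
\dim S_j\le\delta-j,\qquad\dim(S_j\setminus S_j^\reg)<\delta-j .
\end{equation}

\begin{lemma}\label{constant}
The colored class $[f]$ is constant on each connected component of
$S_j$.
\end{lemma}

\begin{proof}
Two points of a component are joined by a semialgebraic path. On each
side of each of its points, such a path becomes analytic after a change
of parameter. So, it is enough to consider a real analytic germ $f_t$
with $f_t\in S_j$ for small $t\ge0$, and to prove that $[f_t]=[f_0]$
for small $t$.

The curves $C_t=\{f_t=0\}$ belong to $B_j$ for all small complex $t$.
By Teissier's theorem~\cite{Te}, a family of reduced curves over a disc
with constant $\delta(C_t)$ has a simultaneous normalization: the
normalization of its total space is smooth over the disc, and its
fibers are the normalizations of the curves $C_t$. The real structure
lifts to this space, and the real part is proper and submersive over an
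interval. Hence the loop systems $\gamma_{C_t}$ form a homotopy. Choose
$x\in F$ with $f_0(x)\ne0$. For small $t$, this homotopy avoids $x$,
and $f_t(x)$ has the same sign as $f_0(x)$. Thus, the homotopy carries
the coloring given by $f_0$ to the coloring given by $f_t$.
\end{proof}

\section{Proof of the recursive formula}\label{proofs}

\subsection{Boundaries of Severi strata}

We keep the notation of Section~\ref{equi}. Choose a semialgebraic
triangulation of $\R B$ in which all the sets $\R B_j$ and
$\R B_j^\reg$ are unions of open simplices, and lift it to $S$. By
Lemma~\ref{constant}, each open simplex $s$ of $S$ has a colored class
$[s]$. For a $\Z/2$-valued function $\varphi$ of colored classes, define
the chain
$$c_j(\varphi)=\sum_{s\subset S_j,\ \dim s=\delta-j}\varphi[s]\cdot s .$$

\begin{lemma}\label{boundary}
For $0\le j<\delta$ one has
$\partial c_j(\varphi)=c_{j+1}(\varphi\circ\Theta)$.
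\end{lemma}

\begin{proof}
Both chains are supported in the closed set $\pi^{-1}(\R B_{\ge j})$.
Let $\rho$ be an open simplex of dimension $\delta-j-1$ in this set.
By~(\ref{dims}), either $\rho\subset S_j$ or
$\rho\subset S_{j+1}^\reg$.

Assume that $\rho\subset S_j$. The compact real algebraic set
$\R B_{\ge j}$ has dimension at most $\delta-j$. Therefore, each of its
$(\delta-j-1)$-simplices is a face of an even number of
$(\delta-j)$-simplices \cite[Theorem 11.1.1]{BCR}, and the latter all
lie in $\R B_j$. The same holds in the covering $S$. By
Lemma~\ref{constant}, the simplices of $S_j$ adjacent to $\rho$ have
the same colored class as $\rho$. Hence $\rho$ has coefficient $0$ in
both chains.

Assume now that $\rho\subset S_{j+1}^\reg$. Pick $f\in\rho$, and let $C$
be the corresponding $(j+1)$-nodal curve. Represent nearby members of
$B$ by sections in a real affine hyperplane of $V$ through $f$, and
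trivialize $L$ near the nodes compatibly with the conjugation. A nearby
section has exactly one critical point close to each node $\nu$ of $C$.
Let $u_\nu$ be the critical value. It is an analytic function of the
section, and its differential at $f$ is the evaluation at $\nu$. Since
the nodes impose independent conditions on $V$, the functions $u_\nu$
are part of a coordinate system on $B$ at $C$. A nearby curve is nodal,
with one node for each vanishing $u_\nu$.

On real sections, $u_\nu$ is real if $\nu$ is real, and
$u_{\bar\nu}=\overline{u_\nu}$ otherwise. Thus, if exactly one $u_\nu$
is non-zero, then $\nu$ is real. It follows that, near $f$, the set
$S_j$ is the disjoint union of the half-spaces
$$H_\nu^\pm=\{\pm u_\nu>0,\ \ u_{\nu'}=0\ \text{for all}\ \nu'\ne\nu\},$$
where $\nu$ runs over the real nodes of $C$. Each of them has dimension
$\delta-j$ and is bounded near $f$ by $\rho$. So, each corresponds to
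exactly one $(\delta-j)$-simplex adjacent to $\rho$.

Moving from $f$ into $H_\nu^\pm$ changes the real curve by a small
isotopy away from $\nu$. If $\nu$ is not in $F$, both half-spaces have
the colored class $[f]$. The same is true if $\nu$ is a solitary node
in $F$, since it either disappears or turns into a small contractible
loop. In these cases the two contributions cancel. If $\nu$ is a
crossing in $F$, the two half-spaces give its two smoothings, with the
coloring inherited from $f$. Hence the coefficient of $\rho$ in
$\partial c_j(\varphi)$ is $\varphi(\Theta[f])$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Fix $k$, and put $j=\delta-k$. For $0\le i\le k$, consider the
$(k-i)$-dimensional chains
$$z_i=c_{j+i}(m_i),\qquad a_i=c_{j+i}(\eps\cdot m_i).$$
The involution $\tau$ preserves $m_i$ and adds $1$ to $\eps$. Together
with Lemma~\ref{boundary} and the definition of $m_{i+1}$, this gives
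\begin{equation}\label{chain}
z_i=a_i+\tau a_i\quad(i\le k),\qquad
\partial a_i=z_{i+1}\quad(i<k).
\end{equation}
By Lemmas~\ref{boundary} and~\ref{properties}(i), each $z_i$ is a
cycle. It is $\tau$-invariant, so it is the full preimage of the cycle
$\bar z_i=\pi_*a_i$ in $\R B\cong\R P^\delta$.

Consider the exact sequence of chain complexes
$$0\longrightarrow C_*(\R B)\longrightarrow C_*(S)
\stackrel{\pi_*}{\longrightarrow}C_*(\R B)\longrightarrow0,$$
where the first map takes a simplex to the sum of its two preimages.
Its connecting homomorphism $H_r(\R B)\to H_{r-1}(\R B)$ is an
isomorphism of groups $\Z/2$ for $1\le r\le\delta$ (see
\cite[Section 2.B]{Ha}). By~(\ref{chain}), it takes $[\bar z_i]$ to
$[\bar z_{i+1}]$. Hence $[\bar z_0]\ne0$ if and only if
$[\bar z_k]\ne0$.

Since $m_0=1$, the cycle $\bar z_0$ is the sum of all the $k$-simplices
of $\R B_j^\reg$. A generic real linear subspace of codimension $k$
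meets the closure of $B_j^\reg$ transversally in $N_j(B)$ points of
$B_j^\reg$, and the imaginary ones come in pairs. So, $[\bar z_0]\ne0$
if and only if $N_j(B)$ is odd. On the other hand,
$\bar z_k=\sum_{C\in\R B_\delta}m_k(C)\cdot C$. This proves the
congruence.

For $k=\delta$ the right-hand side is $N_0(B)=1$. Thus, some curve
$C\in\R B_\delta$ has $m_\delta(C)=1$, and it is taut. \qed

\subsection{Proof of Theorem~\ref{t3}}

Let $B=\PP(V)$, where $V\subset H^0(\Sigma,L)$. Choose a real embedding
of $\Sigma$ in a projective space with coordinates $y_0,\dots,y_r$, and
put $q=(y_0^2+\dots+y_r^2)^N$. For large $N$, the bundle $L(2N)$ is
$\delta$-very ample. By Lemma~\ref{generic}, the subspace
$qV\subset H^0(\Sigma,L(2N))$ is a limit of real subspaces $V_i$
defining regular linear systems of dimension $\delta$. By
Theorem~\ref{t1}, each $V_i$ contains a real section $f_i$ whose zero
locus $C_i$ is a taut $\delta$-nodal curve. After rescaling and passing
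to a subsequence, $f_i$ converges to $qf$ for some non-zero real
$f\in V$. Let $C=\{f=0\}$. Note that $q$ has no real zeros.

Around the singular points $x$ of $C$ in $F$, take small disjoint discs
$U_x\subset F$ whose boundaries meet $\R C$ transversally in $2b_x(C)$
points. For large $i$, the diagram $\gamma_{C_i}$ has no crossings
outside these discs, and meets $\partial U_x$ in $2b_x(C)$ points.
Inside $U_x$ it consists of $b_x(C)$ arcs and some contractible loops.
Erase these loops, and replace the arcs by arcs with the same ends, any
two of which cross at most once. We obtain a diagram in the class of
$\gamma_{C_i}$ with at most $\sum_x\binom{b_x(C)}2$ crossings. Since
$C_i$ is taut, this number is at least $\delta$. \qed

\section{Concluding remarks}

\subsection{Several hyperbolic components}

Let $F_1,\dots,F_r$ be components of $\R\Sigma$ of negative Euler
characteristic. Consider loop systems in their union, with one residue
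$\eps_i$ for each component. Fix a sequence $i_1,\dots,i_\delta$, and
use $\eps_{i_k}$ in the definition~(\ref{def}) of $m_k$. The proofs of
Theorems~\ref{t1} and~\ref{t2} go through unchanged.

By Lemma~\ref{properties}(i), one may replace
$\eps_{i_k}(\gamma_\nu^\pm,c)$ in~(\ref{def}) by
$\eps_{i_k}(\gamma_\nu^\pm,c)+\eps_{i_k}(\gamma,c)$, which vanishes
unless $\nu\in F_{i_k}$. Thus, for every splitting
$\delta=\delta_1+\dots+\delta_r$, Theorem~\ref{t2} provides a solution
with exactly $\delta_i$ crossings in $F_i$ for each $i$. In particular,
there are at least $\binom{\delta+r-1}{r-1}$ real solutions with all
nodes real.

\subsection{The role of the assumptions}

Theorems~\ref{t1} and~\ref{t3} force crossings to appear, and this
fails for each closed surface with $\chi\ge0$. There is no crossing in
a pencil of lines in $\R P^2$, in a ruling of a torus or of a Klein
bottle, or in a pencil of plane sections of an ellipsoid. The
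conclusion of Theorem~\ref{t3} is also sharp. A smooth real cubic
surface with connected real part of Euler characteristic $-1$ contains
only three real lines. They form the only plane section satisfying the
inequality for $\delta=3$, and equality holds for it.

Two things restrict the range of $\delta$ on Del Pezzo surfaces. For
larger $\delta$, the curve with $m_\delta=1$ may be reducible.
Furthermore, the Severi strata may have non-reduced curves in
codimension one, and Lemma~\ref{boundary} does not cover such
boundaries. We do not know whether the freedom in the choice of $\eps$
can be used to remove these contributions.

\end{document}
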